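# Algebraic solutions of Calogero–Painlevé systems and $\mathbb C^*$-fixed points in Calogero–Moser spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the algebraic solutions of the first, second and fourth Calogero–Painlevé systems, for any number $n$ of particles and any coupling constant $\hbar\in\mathbb C\setminus\mathbb Q$. This range contains all real repulsive couplings. The first system has no algebraic solutions. The second has one precisely when its parameter is an integer and $n$ is triangular. Those of the fourth are labelled, up to Bäcklund transformations, by the 3-cores and the rectangles of size $n$.

**Contents.** 1. Introduction. 2. Calogero–Moser spaces. 3. Calogero–Painlevé systems. 4. Local behaviour of rational solutions. 5. The first and second systems. 6. The fourth system.

## 1. Introduction

Takasaki [Ta] attached to each Painlevé equation a system of $n$ particles with an interaction of Calogero type. For example, the second system is
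$$q_i''=2q_i^3+tq_i+\alpha-2\hbar^2\sum_{j\ne i}(q_i-q_j)^{-3}\qquad(1\le i\le n).\tag{1.1}$$
The interaction is repulsive when $\hbar$ is purely imaginary. Bertola, Cafasso and Rubtsov [BCR] showed that these systems are isomonodromic by realizing them as reductions of matrix Painlevé equations (see also [Ka]).

We consider the three systems without fixed singularities in the finite $t$-plane. Writing $\{Q,P\}=QP+PQ$, the corresponding equations for $n\times n$ matrices are
$$\begin{array}{lll}
\mathrm{(I)}&Q'=P,&P'=6Q^2+t,\\
\mathrm{(II)}&Q'=P,&P'=2Q^3+tQ+\alpha,\\
\mathrm{(IV)}&Q'=Q^2+\{Q,P\}-tQ+\alpha_1,\quad&P'=-P^2-\{Q,P\}+tP+\alpha_2.
\end{array}$$
In (IV) we set $\alpha_0=1-\alpha_1-\alpha_2$ and $\alpha=(\alpha_0,\alpha_1,\alpha_2)$, with indices read modulo 3. The commutator $[P,Q]$ is conserved, so the equations descend to the Calogero–Moser space
$$\mathcal C_n=\{(Q,P)\mid \operatorname{rank}([P,Q]-\hbar)=1\}/\mathrm{GL}_n .$$
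Takasaki's systems describe the eigenvalues of $Q$ where these are distinct, after an algebraic change of variables in case (IV). By a *solution* we mean an integral curve in $\mathcal C_n$. It is *algebraic* (resp. *rational*) if the trace of every word in $Q,P$ is an algebraic (resp. rational) function of $t$.

For $n=1$ the algebraic solutions are classical; see Murata [Mu] and Noumi and Yamada [NY]. Among higher-order Painlevé systems, there are classifications of the algebraic solutions of irregular Garnier systems [DL] and of the rational solutions of the $A_{2k}$-systems [GGM]. For Calogero–Painlevé systems, [BCR] constructs solutions from uncoupled ones at special couplings. Bershtein, Grigorev and Shchechkin [BGS, §5.2] find invariant subsets on which some of the particles move algebraically. To our knowledge, the algebraic solutions have not been classified for any $n\ge2$.

### 1.1. Main results.

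Throughout the paper we assume that $\hbar\in\mathbb C\setminus\mathbb Q$. All algebraic solutions are rational (Corollary 3.4). Our first result concerns (I) and (II).

**Theorem 1.1** (Theorems 5.1 and 5.3). *System (I) has no algebraic solution. System (II) has an algebraic solution if and only if $\alpha\in\mathbb Z$ and $n=m(m+1)/2$ for some integer $m\ge1$. This solution is unique.*

To state our second result, let $\Omega_*$ be the set of parameters with $\alpha_0\equiv\alpha_1\equiv\alpha_2\equiv\pm\frac13 \bmod\mathbb Z$. For $m\in\mathbb Z$, let $\Omega_m$ be the set of parameters such that, for some $i$,
$$\alpha_{i+1}=k-m\hbar,\qquad \alpha_{i+2}=l+m\hbar,$$
where the integers $k,l$ are both positive or both non-positive.

**Theorem 1.2** (Theorem 6.5). *The algebraic solutions of (IV) are as follows.*

*a) If $\alpha\in\Omega_*$, they are in bijection with the 3-core partitions of $n$.*

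*b) If $\alpha\in\Omega_{s-r}$ for positive integers $r,s$ with $rs=n$, there is exactly one.*

*c) For all other $\alpha$ there are none.*

In both theorems the solutions are obtained from $\mathbb C^*$-fixed points of $\mathcal C_n$ by explicit Bäcklund transformations. We also determine when the solution of (II) has distinct particles.

**Corollary 1.3** (Corollary 5.4). *Let $n\ge2$. Equations (1.1) have a solution in algebraic functions if and only if $n$ is triangular and $\alpha\in\mathbb Z\setminus\{0\}$. It is unique up to permuting the particles.*

The assumption on $\hbar$ cannot be dropped. For $n=2$, $\alpha=0$ and $\hbar=\frac12$, the functions $q_1=-q_2=\sqrt{-t/2}$ solve (1.1). We do not classify the solutions at rational coupling.

### 1.2. The method.

As in the one-particle theory, we compare residues at finite poles with residues at infinity. The former are non-negative integer counts, up to fixed factors. At infinity the particles form clusters, and each rescaled cluster converges to a torus fixed point of a smaller Calogero–Moser space. Conti and Masoero [CM] used a degeneration of this kind to count monster potentials, and Felder and Veselov [FV] identified the limiting equilibria with fixed points.

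At a fixed point, the traces we need are $\hbar$ times a sum of contents. Together with a monodromy argument, this shows that the interaction changes the relevant residues only by elements of $\mathbb Q\hbar$. A $\mathbb Q$-linear map killing $\hbar$ removes these terms. The resulting inequalities show that a suitable Bäcklund transform of the solution has no poles.

## 2. Calogero–Moser spaces

We first collect the facts about $\mathcal C_n$ that we need.

### 2.1. The variety $\mathcal C_n$.

Let $\widetilde{\mathcal C}_n$ be the variety of quadruples $(Q,P,v,w)$, with $v$ a column and $w$ a row, such that
$$[P,Q]=\hbar(1-vw).$$
By [Wi, §1], $\mathrm{GL}_n$ acts freely on it, with smooth affine quotient $\mathcal C_n$. The ring $\mathbb C[\mathcal C_n]$ is generated by traces of words in $Q,P$. Each pair $(Q,P)$ is irreducible. Otherwise $[P,Q]-\hbar$ would have non-zero trace on both an invariant subspace and its quotient, and hence rank at least two.

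The group $\mathrm{SL}_2$ acts on $\mathcal C_n$ by linear substitutions of $(Q,P)$. Its torus $\mathbb C^*$ acts by $s\cdot(Q,P)=(sQ,s^{-1}P)$. The *weight* of a word is the number of $Q$'s minus the number of $P$'s.

### 2.2. $\mathbb C^*$-fixed points.

Let $c(\square)$ and $h(\square)$ denote the content and hook length of a cell, and set $c(\lambda)=\sum_{\square\in\lambda}c(\square)$. We regard the Schur function $s_\lambda$ as a polynomial in the power sums $p_k$.

**Proposition 2.1.** *The $\mathbb C^*$-fixed points $z_\lambda\in\mathcal C_n$ are labelled by partitions $\lambda$ of $n$, so that:*

*a) At $z_\lambda$, the function $\tau=\det\big(P-\hbar\sum_{k\ge1}p_kQ^{k-1}\big)$ is a non-zero multiple of $s_\lambda$.*

*b) At $z_\lambda$ we have $\operatorname{tr}QP=\hbar\,c(\lambda)$.*

*c) The weights of the tangent space at $z_\lambda$ are $\pm h(\square)$, $\square\in\lambda$.*

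*Proof.* The labelling and (a) are [Wi, Proposition 6.11 and (6.14)]. Part (b) follows by comparing the coefficients of $p_1^n$ and $p_1^{n-2}p_2$ in (a). The tautological fibre at $z_\lambda$ is graded by the contents of $\lambda$ (see [Pr, Theorem 1.1] or [FV]), and (c) is derived from this grading in [FV, §4 and Appendix]. ∎

**Corollary 2.2.** *Let $(X,Y)\in\mathcal C_n$.*

*a) Suppose that this point is fixed by the subgroup $\exp(\mathbb CJ)$, where $J\in\mathfrak{sl}_2$ has eigenvalues $\pm\omega\neq0$. Then, for some $c\in\mathbb Z$,*
$$\begin{pmatrix}\operatorname{tr}XY&-\operatorname{tr}X^2\\ \operatorname{tr}Y^2&-\operatorname{tr}XY\end{pmatrix}=\frac{\hbar c}{\omega}\,J .$$

*b) If $X$ is nilpotent then $\operatorname{tr}XY\in\mathbb Z\hbar$.*

*Proof.* The matrix in (a) is an $\mathrm{SL}_2$-equivariant function of the point. We may therefore assume that $J$ is diagonal and apply Proposition 2.1(b).

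For (b), the map sending a point to the characteristic polynomials of its two matrices is finite [EG]. Hence $(sX,s^{-1}Y)$ has a limit as $s\to\infty$. The limit is a fixed point, and $\operatorname{tr}XY$ is constant along the orbit. ∎

The partitions with only odd hook lengths are the staircases $\delta=(m,m-1,\dots,1)$. By Proposition 2.1(c), $z_\delta$ is an isolated fixed point of $-1\in\mathrm{SL}_2$. In particular it is fixed by all of $\mathrm{SL}_2$.

### 2.3. Limit spectra.

Let $K$ be the field of formal Puiseux series in $u$. Limits and the symbols $O,o$ refer to $u\to0$. A pair $\eta$ of non-commutative polynomials acts on words by the Leibniz rule. We also write $\eta$ for the corresponding vector field on $\mathbb C^2$.

**Lemma 2.3.** *Let $X,Y\in\mathrm{Mat}_n(K)$ satisfy $\operatorname{rank}([Y,X]-c)=1$ with $0\neq c\in K$. Suppose that the traces of all words in $X,Y$ are bounded.*

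*a) The pair is conjugate to a pair of bounded matrices.*

*b) If $c\to0$, there is a multiset of $n$ points $(x_j,y_j)\in\mathbb C^2$, the **limit spectrum**, such that $\operatorname{tr}\phi(X,Y)\to\sum_j\phi(x_j,y_j)$ for each word $\phi$.*

*c) If moreover $\operatorname{tr}(\eta\phi)(X,Y)\to0$ for all words $\phi$, then $\eta$ vanishes on the limit spectrum.*

*Proof.* By irreducibility, some words form a basis of $\mathrm{Mat}_n(K)$. Every word has bounded coordinates in the dual basis for the trace form. Hence $X,Y$ preserve a lattice, which proves (a).

In (b), the limiting matrices have a commutator of rank at most one, so they are simultaneously triangularizable [Gu]. For (c), choose polynomials with prescribed differentials at the points of the limit spectrum. ∎

Now give $X,Y$ positive degrees and drop the boundedness assumption. Since the invariants are generated by finitely many traces of words, there is a least rational $\kappa\ge0$ such that $\operatorname{tr}\phi(X,Y)=O(u^{-\kappa\deg\phi})$ for all words. We call it the *growth exponent*. If $\kappa>0$ and $c$ is bounded, then $(u^{\kappa\deg X}X,u^{\kappa\deg Y}Y)$ has a limit spectrum containing a non-zero point.

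## 3. Calogero–Painlevé systems

In this section we record some identities and symmetries, and show that algebraic solutions are rational.

### 3.1. Hamiltonians.

The matrix equations are Hamiltonian. The Hamiltonians and their derivatives along solutions are
$$\begin{array}{lll}
\mathrm{(I)}&H=\operatorname{tr}(\tfrac12P^2-2Q^3-tQ),&H'=-\operatorname{tr}Q,\\
\mathrm{(II)}&H=\operatorname{tr}(\tfrac12P^2-\tfrac12Q^4-\tfrac12tQ^2-\alpha Q),&H'=-\tfrac12\operatorname{tr}Q^2,\\
\mathrm{(IV)}&H=\operatorname{tr}(Q^2P+QP^2-tQP+\alpha_1P-\alpha_2Q),\quad&H'=-\operatorname{tr}QP.
\end{array}$$
Write each system as $Q'=F$, $P'=G$, and set $S=\operatorname{tr}PF$. Direct differentiation gives
$$\begin{array}{ll}
\mathrm{(I)}&5H+(\operatorname{tr}QP-2tH)'=\tfrac52S,\\
\mathrm{(II)}&6H+(\operatorname{tr}QP-2tH)'=3S-3\alpha\operatorname{tr}Q,\\
\mathrm{(IV)}&4H+(\operatorname{tr}QP-tH)'=2S+2\alpha_1\operatorname{tr}P-2\alpha_2\operatorname{tr}Q.
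\end{array}\tag{3.1}$$

### 3.2. Bäcklund transformations.

The classical Bäcklund transformations remain valid for matrices, as one checks by substitution (cf. [BGS]).

For (II), set $f=P+Q^2+t/2$ and $\theta=\alpha+\frac12$. The system becomes $Q'=f-Q^2-t/2$, $f'=\{f,Q\}+\theta$. It has the symmetries
$$(Q,P,\alpha)\mapsto(-Q,-P,-\alpha),\qquad \mathsf s\colon(Q,f,\alpha)\mapsto(Q+\theta f^{-1},f,-1-\alpha).$$

For (IV), set $(f_0,f_1,f_2)=(t-Q-P,Q,P)$. The system takes the symmetric form
$$f_i'=\tfrac12\{f_i,f_{i+1}-f_{i+2}\}+\alpha_i ,\tag{3.2}$$
and $[f_{i+1},f_i]=[P,Q]$ for all $i$. It is invariant under rotation of the indices and under
$$\mathsf s_i\colon\quad f_i\mapsto f_i,\quad f_{i\pm1}\mapsto f_{i\pm1}\pm\alpha_if_i^{-1},\quad \alpha_i\mapsto-\alpha_i,\quad\alpha_{i\pm1}\mapsto\alpha_{i\pm1}+\alpha_i .$$
All these maps commute with conjugation and preserve $[P,Q]$.

**Lemma 3.1.** *If $\theta\notin\mathbb Q\hbar$ (resp. $\alpha_i\notin\mathbb Q\hbar$), then $\mathsf s$ (resp. $\mathsf s_i$) is a bijection between the algebraic solutions for the two parameters it exchanges.*

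*Proof.* The maps are rational involutions, so it suffices to show that $\det f\not\equiv0$ (resp. $\det f_i\not\equiv0$) on every solution. In both cases the matrix in question satisfies an equation $f'=\{f,Y\}+\theta$, where $(f,Y)$ or $(f,-Y)$ represents a point of $\mathcal C_n$.

Suppose that $\det f\equiv0$. On a small disc, the spectral projector $\Pi$ of $f$ for the eigenvalue $0$ is holomorphic, of rank $r>0$. We have $\operatorname{tr}\Pi f=0$. Moreover $\operatorname{tr}\Pi'f=0$, because $\Pi'$ exchanges the image and kernel of $\Pi$. Thus
$$0=\operatorname{tr}\Pi f'=2\operatorname{tr}\Pi fY+r\theta .$$
The compressions of $f$ and $\pm Y$ to the image of $\Pi$ define a point of $\mathcal C_r$ whose first matrix is nilpotent. Corollary 2.2(b) now gives $\theta\in\mathbb Q\hbar$. ∎

### 3.3. Single-valuedness.

We need a weak form of the Painlevé property noted in [BCR], and we include a proof. All block decompositions in this subsection have two blocks of size $n$.

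**Lemma 3.2.** *Let $\gamma$ be a closed path in the $t$-plane. Let $\mathcal A,\mathcal B$ be matrix Laurent polynomials in $x$, with coefficients analytically continued along $\gamma$, such that $\mathcal A_t-\mathcal B_x+[\mathcal A,\mathcal B]=0$. Suppose that*
$$\mathcal A=cx^rE+O(x^{r-1}),\qquad\mathcal B=xE+B_0+O(x^{-1}),$$
*where $c\ne0$, $r\ge1$, $B_0$ is block off-diagonal, and $E=\operatorname{diag}(e_1,e_2)$ with constant scalars $e_1\ne e_2$. Then the transport $R(x)$ of $\Psi_t=\mathcal B\Psi$ along $\gamma$ is $1+O(x^{-1})$ on each ray where $\operatorname{Re}\big(c(e_1-e_2)x^{r+1}\big)=0$.*

*Proof.* Fix such a ray. We use Sibuya's block diagonalization theorem with parameters ([Si]; see also [CDG, Theorem 2.1]). Locally in $t$, and for large $x$ in a sector around the ray, it provides a holomorphic gauge transformation $T\sim1+T_1(t)x^{-1}+\cdots$, with uniform asymptotics, which makes $\mathcal A$ block diagonal. Denote the transformed matrices by $\hat{\mathcal A},\hat{\mathcal B}$. The diagonal part of $\hat{\mathcal B}$ is $xE+O(x^{-1})$.

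Each off-diagonal block $Z$ of $\hat{\mathcal B}$ is bounded. By the zero curvature equation, it satisfies a linear equation
$$Z_x=\big(\pm c(e_1-e_2)x^r+O(x^{r-1})\big)Z .$$
Non-zero solutions grow exponentially on one side of the ray, so $Z=0$. For the same reason the transition matrices between two choices of $T$ are block diagonal. They are also $1+O(x^{-1})$.

Cut $\gamma$ into small arcs. In the new gauge, the transport from $t_1$ to $t_2$ is block diagonal and equals $e^{x(t_2-t_1)E}(1+O(x^{-1}))$. The exponentials commute with block diagonal matrices, and they cancel because $\gamma$ is closed. ∎

**Proposition 3.3.** *If a matrix solution of (I), (II) or (IV) can be analytically continued along a closed path, then it returns to its initial germ.*

*Proof.* We use matrix versions of the Lax pairs of Jimbo and Miwa [JM]. For (II) and (IV) take $E=\operatorname{diag}(1,0)$ and $\mathcal B=\begin{pmatrix}x&U\\V&0\end{pmatrix}$, with $U$ invertible and
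$$\mathrm{(II)}\quad U'=UQ,\quad V=\tfrac12fU^{-1},\quad \mathcal A=2x\mathcal B+2\begin{pmatrix}t/2-UV&U'\\-V'&VU\end{pmatrix},$$
$$\mathrm{(IV)}\quad U'=U(t-Q),\quad V=(\alpha_2-QP)U^{-1},\quad \mathcal A=tE-\mathcal B+\frac1x\begin{pmatrix}UQ\\PQ+\alpha_1\end{pmatrix}\begin{pmatrix}-PU^{-1}&1\end{pmatrix}.$$
The zero curvature equation follows by substitution. The transport $R(x)$ is entire of exponential type, and the rays of Lemma 3.2 cut the plane into sectors of angle at most $\pi/2$. By the Phragmén–Lindelöf and Liouville theorems, $R=1$. Since $R_x=\mathcal A^{\rm end}R-R\mathcal A^{\rm start}$, the matrix $\mathcal A$ returns to its initial value. Its upper right block determines $Q$.

For (I) use the following pair, with spectral variable $y$:
$$\mathcal A=\begin{pmatrix}P&2y-2Q\\2y^2+2yQ+2Q^2+t&-P\end{pmatrix},\qquad\mathcal B=\begin{pmatrix}0&1\\y+2Q&0\end{pmatrix}.$$
After setting $y=x^2$ and applying the gauge transformation $\Sigma=\begin{pmatrix}1&1\\x&-x\end{pmatrix}$, Lemma 3.2 applies with $E=\operatorname{diag}(1,-1)$ and $r=4$. The original transport is entire of exponential type in $x$ and equals $\Sigma(1+O(x^{-1}))\Sigma^{-1}$ on the rays. It is therefore constant and block lower unitriangular. Hence the upper right block of $\mathcal A$ again returns.

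Moving the base point shows that $Q$ returns as a germ. So does $P$, because $P=Q'$ in (I) and (II), and by rotational symmetry in (IV). ∎

### 3.4. Lifts.

An algebraic solution lifts to a point $(Q,P,v,w)$ of $\widetilde{\mathcal C}_n$ over its field of definition, since principal $\mathrm{GL}_n$-bundles over a field are trivial. Because the action is free, there is a unique matrix $A$ over that field with
$$Q'+[A,Q]=F,\quad P'+[A,P]=G,\quad v'+Av=0,\quad w'-wA=0.\tag{3.3}$$
For a Puiseux series $\varphi$ in $t^{-1}$, let $[\varphi]$ denote the coefficient of $t^{-1}$. If $\varphi$ is rational, this is the sum of its finite residues.

**Corollary 3.4.** *Every algebraic solution is rational. For any lift over the Puiseux series in $t^{-1}$, we have $[\operatorname{tr}A]\in\mathbb Q$.*

*Proof.* Let $g$ be an invertible solution of $g'=-Ag$. Then $(g^{-1}Qg,g^{-1}Pg)$ is a matrix solution, while $g^{-1}v$ and $wg$ are constant. This solution continues along all paths avoiding a finite set, so it is single-valued by Proposition 3.3. Its traces are thus single-valued algebraic functions, that is, rational functions.

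Now take a rational lift. Freeness of the action forces $g$ to be single-valued. Since $\operatorname{tr}A=-(\log\det g)'$, we get $[\operatorname{tr}A]\in\mathbb Z$. Changing the lift adds to $\operatorname{tr}A$ the logarithmic derivative of a Puiseux series, which changes $[\operatorname{tr}A]$ by a rational number. ∎

## 4. Local behaviour of rational solutions

In this section we fix a rational solution and compute residues, first at its finite poles and then at infinity.

### 4.1. Finite poles.

Give $(Q,P)$ the degrees $(2,3)$, $(1,2)$, $(1,1)$ in cases (I), (II), (IV) respectively. The vector field is the sum of terms which do not raise degree and a leading part $\xi_0$ which raises degree by one. In the three cases,
$$\xi_0=(y,6x^2),\qquad(y,2x^3),\qquad(x^2+2xy,\,-y^2-2xy).$$
Each of these vanishes only at the origin.

**Lemma 4.1.** *Suppose that some trace has a pole at $t_0$, and set $u=t-t_0$. Then the growth exponent is 1. The limit spectrum of $(u^{\deg Q}Q,u^{\deg P}P)$ has a non-zero point, and its non-zero points are among*
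$$\mathrm{(I)}\ \ (1,-2);\qquad\mathrm{(II)}\ \ (1,-1),\ (-1,1);\qquad\mathrm{(IV)}\ \ (1,-1),\ (0,1),\ (-1,0).$$

*Proof.* Let $\kappa>0$ be the growth exponent. Differentiating the trace of a word $\phi$ of degree $k$ gives
$$-\kappa k\,u^{-\kappa k-1}\Big(\sum\phi+o(1)\Big)=u^{-\kappa k-\kappa}\Big(\sum\xi_0\phi+o(1)\Big),$$
where the sums run over the limit spectrum of the rescaled pair. Let $\mathrm{eu}$ be the Euler field of the grading. By Lemma 2.3(c), the field $\mathrm{eu}$, $\mathrm{eu}+\xi_0$ or $\xi_0$ vanishes on the limit spectrum, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Only $\mathrm{eu}+\xi_0$ vanishes away from the origin, and it does so at the listed points. ∎

Sum the multiplicities of the listed points over all poles. In the order listed, denote the totals by $d$ in case (I), by $d_+,d_-$ in case (II), and by $d_0,d_1,d_2$ in case (IV). The point counted by $d_j$ is the one where $u(f_j,f_{j+1},f_{j+2})$ tends to $(0,1,-1)$. If all the totals vanish, then all traces are polynomials in $t$.

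Lemma 4.1 and the formulas for $H'$ give
$$\begin{array}{ll}
\mathrm{(I)}&[H]=d,\\
\mathrm{(II)}&2[H]=d_++d_-,\quad[\operatorname{tr}Q]=d_+-d_-,\\
\mathrm{(IV)}&[H]=-d_0,\quad[\operatorname{tr}Q]=d_0-d_2,\quad[\operatorname{tr}P]=d_1-d_0.
\end{array}\tag{4.1}$$

### 4.2. Clusters at infinity.

We use the following data.

| | $(\mu,\nu)$ | $\xi(X,Y)$ | $\beta$ |
|---|---|---|---|
| (I) | $(\frac12,\frac34)$ | $(Y,\ 6X^2+1)$ | $(0,0)$ |
| (II) | $(\frac12,1)$ | $(Y,\ 2X^3+X)$ | $(0,\alpha)$ |
| (IV) | $(1,1)$ | $(X^2+\{X,Y\}-X,\ -Y^2-\{X,Y\}+Y)$ | $(\alpha_1,\alpha_2)$ |

Set $Z=(t^{-\mu}Q,t^{-\nu}P)$, $\varepsilon=t^{-\mu-\nu}$, $\vartheta=t\frac d{dt}$, $\Lambda=\operatorname{diag}(\mu,\nu)$ and $\hat A=\varepsilon tA$. Then (3.3) gives
$$\varepsilon\vartheta Z+[\hat A,Z]=\xi(Z)+\varepsilon(\beta-\Lambda Z).\tag{4.2}$$
The commutator of the components of $Z$ is $\varepsilon\hbar(1-vw)$.

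The field $\xi$ has finitely many zeros $e=(q_e,p_e)\in\mathbb C^2$. Let $J_e$ and $\xi_e^{(2)}$ be its linear and quadratic parts at $e$. In every case $J_e$ is invertible and has trace zero. From now on, $\equiv$ denotes congruence modulo $\mathbb Q\hbar$.

**Proposition 4.2.** *As $t\to\infty$, the pair $Z$ has a limit spectrum, consisting of zeros $e$ of $\xi$ with multiplicities $n_e$. There is a lift, with blocks of sizes $n_e$, such that:*

*a) The vectors $v,w$ are bounded, and the off-diagonal blocks of $Z$ are $O(\varepsilon)$.*

*b) The diagonal blocks are $Z_e=e+\varepsilon^{1/2}\big((X_e,Y_e)+o(1)\big)$, where $(X_e,Y_e)\in\mathcal C_{n_e}$ is fixed by $\exp(\mathbb CJ_e)$.*

*c) We have $\operatorname{tr}(Z_e-e)=\varepsilon\big((x_e,y_e)+o(1)\big)$, where*
$$J_e(x_e,y_e)=n_e(\Lambda e-\beta)-\operatorname{tr}\xi^{(2)}_e(X_e,Y_e).\tag{4.3}$$

*Proof.* Work with $u=t^{-1}$ and the degrees of §4.1. Suppose that $Z$ had positive growth exponent. Applying (4.2) to traces of words, we would find that $\xi_0$ vanishes on a limit spectrum containing a non-zero point, which is impossible. Hence we may take $Z$ bounded. Equation (4.2) then gives $\operatorname{tr}(\xi\phi)(Z)\to0$ for all words $\phi$, so the limit spectrum consists of zeros of $\xi$.

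*Step 1: separating the clusters.* Choose independent linear forms $\ell,\ell'$ on $\mathbb C^2$ such that $\ell$ separates the zeros of $\xi$. Set $L=\ell(Z)$ and $L'=\ell'(Z)$. Grouping the eigenvalues of $L$ by their limits, we make $L$ block diagonal. The block projectors are polynomials in $L$ with bounded coefficients. Triangularizing the limit of $Z$, we see that the traces of non-empty words in $Z_e-e$ tend to zero. Since $L$ is block diagonal, the commutator of the components of $Z_e$ is $\varepsilon\hbar(1-v_ew_e)$.

Let $\rho$ be the power of $u$ with the largest rational exponent such that $\varepsilon^{1/2}=O(\rho)$ and all traces of words in all the pairs $\zeta_e=(Z_e-e)/\rho$ are bounded. It exists by finite generation of the invariants, and $\rho\to0$. By Lemma 2.3(a), a block diagonal conjugation makes each $\zeta_e$ bounded. Then $\varepsilon v_ew_e=O(\rho^2)$. Conjugating by a scalar in each block, we arrange that $v_e$ and $w_e$ are both $O(\rho\varepsilon^{-1/2})$.

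For $e\ne e'$, the commutator relation now gives
$$L_eL'_{ee'}-L'_{ee'}L_{e'}=O(\rho^2).$$
As $L_e=\ell(e)+O(\rho)$, it follows that $L'_{ee'}=O(\rho^2)$. Thus the off-diagonal blocks of $Z$ are $O(\rho^2)$. Applying $\ell$ to (4.2) gives $[\hat A,L]_{ee'}=O(\rho^2)$, so also $\hat A_{ee'}=O(\rho^2)$. The diagonal blocks of (4.2) therefore read
$$\varepsilon\vartheta Z_e+[\hat A_{ee},Z_e]=\xi(Z_e)+\varepsilon(\beta-\Lambda Z_e)+O(\rho^4).\tag{4.4}$$

*Step 2: the size of the clusters.* Dividing (4.4) by $\rho$ gives $[\hat A_{ee},\zeta_e]=J_e\zeta_e+o(1)$. Hence $\operatorname{tr}(J_e\phi)(\zeta_e)\to0$ for all words $\phi$.

Suppose that $\varepsilon/\rho^2\to0$. Since $J_e$ is invertible, Lemma 2.3(c) shows that the limit spectrum of every $\zeta_e$ is concentrated at the origin. This contradicts the choice of $\rho$. So $\rho=\varepsilon^{1/2}$, and the limit of $\zeta_e$ is a point of $\mathcal C_{n_e}$ at which the vector field $J_e$ vanishes. This proves (a) and (b).

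*Step 3: the traces.* The trace of the left-hand side of (4.4) is $O(\varepsilon^{3/2})$. Expanding the trace of the right-hand side to order $\varepsilon$ gives (c). ∎

**Corollary 4.3.** *We have*
$$[S]\equiv\sum_e\Big(\mu q_ey_e-\nu p_ex_e+\tfrac12(\mu-\nu)\operatorname{tr}X_eY_e\Big).$$
*Moreover, $[\operatorname{tr}Q]=\sum_ex_e$ in cases (II) and (IV), and $[\operatorname{tr}P]=\sum_ey_e$ in case (IV).*

*Proof.* The last two formulas are immediate from Proposition 4.2(c). By (3.3),
$$S=\operatorname{tr}PQ'+\operatorname{tr}A[Q,P]=\operatorname{tr}PQ'-\hbar\operatorname{tr}A-\hbar wv'.$$
We have $[wv']=0$ because $v,w$ are bounded, and $[\operatorname{tr}A]\in\mathbb Q$ by Corollary 3.4. Writing $Z=(\bar Q,\bar P)$, the number $[\operatorname{tr}PQ']$ is the coefficient of $\varepsilon$ in $\operatorname{tr}\bar P(\mu+\vartheta)\bar Q$. The off-diagonal blocks contribute $O(\varepsilon^2)$. Since $\vartheta\varepsilon=-(\mu+\nu)\varepsilon$, the diagonal blocks contribute the stated sum. ∎

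## 5. The first and second systems

We now compare the residues computed in §4.1 with those computed in §4.2.

### 5.1. The strategy.

Since $\hbar\notin\mathbb Q$, we can fix a $\mathbb Q$-linear map
$$\pi\colon\mathbb C\to\mathbb Q,\qquad\pi(1)=1,\quad\pi(\hbar)=0.$$
We take the coefficient of $t^{-1}$ in (3.1), which removes the total derivative, and then apply $\pi$. The quantities in (4.1) are rational, so $\pi$ leaves them unchanged.

In cases (I) and (II) we have $p_e=0$, and the first row of $J_e$ is $(0,1)$. Hence $y_e=n_eq_e/2$ by (4.3), and $\operatorname{tr}X_eY_e=0$ by Corollary 2.2(a). Corollary 4.3 becomes
$$[S]\equiv\tfrac14\sum_en_eq_e^2.\tag{5.1}$$

### 5.2. The first system.

**Theorem 5.1.** *System (I) has no algebraic solution.*

*Proof.* Here $q_e^2=-\frac16$. By (3.1), (4.1) and (5.1), we get $d=\frac12\pi[S]=-n/48$. But $d\geq0$. ∎

### 5.3. The second system.

Set $a=\pi(\alpha)$.

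**Proposition 5.2.** *Suppose that $|a|<1$ and that $z$ is an algebraic solution of (II). Then $\alpha=0$, and $z$ is constant, equal to $z_\delta$ for a staircase $\delta$.*

*Proof.* The zeros of $\xi$ have $q_e=0$ or $q_e^2=-\frac12$. Let $n_0$ be the multiplicity of the origin, and put $n_1=n-n_0$ and $D=n_0-n_1/2$. The second component of (4.3) is
$$(6q_e^2+1)x_e=-n_e\alpha-6q_e\operatorname{tr}X_e^2 .$$
If $q_e=0$ then $x_e=-n_0\alpha$. Otherwise $J_e$ has eigenvalues $\pm2q_e$, so $q_e\operatorname{tr}X_e^2\equiv0$ by Corollary 2.2(a), and $x_e\equiv n_e\alpha/2$. Thus $[\operatorname{tr}Q]\equiv-D\alpha$.

By (3.1) we have $2[H]=[S]-\alpha[\operatorname{tr}Q]$. Using (4.1) and (5.1), we obtain
$$d_+-d_-=-Da,\qquad d_++d_-=Da^2-n_1/8 .$$
If $D\le0$ then $n_1>0$ and the second expression is negative. So $D>0$, and $D|a|\le Da^2-n_1/8$. Since $|a|<1$, this forces $a=n_1=d_\pm=0$. Now $0=[\operatorname{tr}Q]=-n\alpha$ holds exactly, so $\alpha=0$.

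Let $\mathcal O_k\subset\mathbb C[\mathcal C_n]$ be the subspace of weight $k$. By Proposition 4.2 we have $Q=O(t^{-1/4})$ and $P=O(t^{1/4})$. Along $z$, an element of $\mathcal O_k$ is therefore a polynomial which is $O(t^{-k/4})$. It vanishes if $k>0$.

The vector field is $\mathsf e+tQ\partial_P+2Q^3\partial_P$. The first term $\mathsf e=P\partial_Q\in\mathfrak{sl}_2$ lowers weight by two, and the other terms raise it by two and four. Consequently, if $\mathcal O_k,\mathcal O_{k+2},\mathcal O_{k+4}$ vanish along $z$, then so does $\mathsf e\mathcal O_k$.

By $\mathfrak{sl}_2$-theory, $\mathsf e\mathcal O_k=\mathcal O_{k-2}$ for $k\le1$. Descending induction shows that all functions of odd weight vanish along $z$. In other words, $z(t)$ is fixed by $-1$. The space $\mathsf e\mathcal O_2$ also vanishes along $z$. It is the weight zero part of the sum of the non-trivial $\mathrm{SL}_2$-isotypic components of $\mathbb C[\mathcal C_n]$.

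Fix $t$. As functions of positive weight vanish at $z(t)$, the limit $z_\lambda=\lim_{s\to\infty}s\cdot z(t)$ exists. All non-trivial isotypic components vanish at $z_\lambda$, so this point is fixed by $\mathrm{SL}_2$. Its tangent space is an $\mathrm{SL}_2$-module without weight zero, and thus has only odd weights. Hence $\lambda$ is a staircase. Since $z_\lambda$ is isolated among the fixed points of $-1$, we conclude that $z(t)=z_\lambda$. ∎

**Theorem 5.3.** *System (II) has an algebraic solution if and only if $\alpha\in\mathbb Z$ and $n$ is triangular. This solution is unique.*

*Proof.* If $|a|\ge1$, change sign so that $a\le-1$ and apply $\mathsf s$. Lemma 3.1 applies because $\pi(\theta)\ne0$, and $|a|$ decreases by one. These steps preserve both the number of algebraic solutions and the integrality or non-integrality of $\alpha$. We may therefore assume that $|a|<1$.

By Proposition 5.2, it only remains to check that $z_\delta$ is a constant solution for $\alpha=0$. The vector field is then invariant under $-1$, which acts as $-1$ on the tangent space at $z_\delta$. So the vector field vanishes there. ∎

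Triangular numbers appear in a similar way in the theorem of Airault, McKean and Moser [AMM] on equilibria of the Calogero–Moser system.

### 5.4. Particles and Umemura polynomials.

Let $\delta=(m,\dots,1)$. The Schur function $s_\delta$ involves only odd power sums. Up to a constant, the Umemura polynomial $S_m(x;b)$ is its specialization at $p_1=x+b$ and $p_3=p_5=\dots=b$ [KM]. By Amdeberhan's discriminant formula [Am], it has simple roots if $b\notin\mathbb Z$. Both results are recalled in [CLL, §2].

**Corollary 5.4.** *Let $\alpha\in\mathbb Z$ and $n=m(m+1)/2$. For the algebraic solution of (II), the eigenvalues of $tQ/2\hbar$ tend to the roots of $S_m(x;\alpha/2\hbar)$ as $t\to\infty$. For $n\geq2$, the eigenvalues are distinct functions of $t$ if and only if $\alpha\ne0$.*

*Proof.* We claim that there is a representative $(X,Y)$ of $z_\delta$ and a lift such that
$$tQ\to X-\alpha(1-4Y^2)^{-1},\qquad t^{-1}P\to Y .$$
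The inverse exists because $Y$ is nilpotent. For $\alpha=0$, take $(Q,P)=(t^{-1}X,tY)$. The claim is clearly preserved by the sign change.

Under $\mathsf s$, we have $t^{-1}f\to Y+\frac12$. The claim then holds for $-1-\alpha$ with $X$ replaced by $X-2(2\alpha+1)Y(1-4Y^2)^{-1}$. The new pair still represents $z_\delta$. Indeed, adding to $X$ multiples of an odd polynomial in $Y$ produces a connected family of points fixed by $-1$. This proves the claim.

Since $z_\delta$ is $\mathrm{SL}_2$-fixed, Proposition 2.1(a) shows that $\det\big(X-\hbar\sum p_k(-Y)^{k-1}\big)$ is a non-zero multiple of $s_\delta$. Hence $\lim\det(2\hbar x-tQ)$ is a non-zero multiple of $s_\delta$ evaluated at $p_1=2x+\alpha/\hbar$ and $p_{2j+1}=4^j\alpha/\hbar$ for $j\geq1$. By homogeneity, this is a multiple of $S_m(x;\alpha/2\hbar)$.

If $\alpha\ne0$ then $\alpha/2\hbar\notin\mathbb Z$, so the roots are simple. If $\alpha=0$ then $Q$ is nilpotent. ∎

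**Example 5.5.** Let $n=3$ and $\alpha=-1$, and put $\Delta=t^3-8\hbar^2$. Applying $\mathsf s$ to $z_{(2,1)}$ gives the solution $q_i=(t^2+W_i)/\Delta$ of (1.1), where $W_1,W_2,W_3$ are the roots of
$$W^3-24\hbar^2tW+4\hbar^2(\Delta^2-2t^3-16\hbar^2)=0 .$$

## 6. The fourth system

We follow the strategy of §5.1. Set $a_i=\pi(\alpha_i)$, so that $a_0+a_1+a_2=1$, and set $\sigma=\sum_i(a_i-\frac13)^2$.

### 6.1. Counting poles.

The zeros of $\xi$ are $e_0=(0,0)$, $e_1=(1,0)$, $e_2=(0,1)$ and $e_*=(\frac13,\frac13)$. Given an algebraic solution, denote their multiplicities by $n_0,n_1,n_2,n_*$. The cluster $e_i$ is the one where $f_i\sim t$. Rotating the indices in (3.2) therefore rotates the $a_i$, $d_i$ and $n_i$ simultaneously.

**Lemma 6.1.** *For each $j$ we have*
$$d_j=n_ja_{j+1}a_{j+2}-(1-a_j)(n_{j+1}a_{j+2}+n_{j+2}a_{j+1})+n_*\big(\tfrac12\sigma+\tfrac13-a_j\big).\tag{6.1}$$
*Consequently,*
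$$\sum_ja_jd_j=-\sum_in_ia_{i+1}a_{i+2}-\tfrac12n_*\sigma.\tag{6.2}$$

*Proof.* The linearization of $\xi$ at $e=(q,p)$ is
$$J_e=\begin{pmatrix}2q+2p-1&2q\\-2p&1-2q-2p\end{pmatrix}.$$
At $e_0,e_1,e_2$ it is an integer matrix with eigenvalues $\pm1$. By Corollary 2.2(a), the last term of (4.3) then has entries in $\mathbb Z\hbar$. At $e_*$ the same corollary gives $\operatorname{tr}X_e^2=\operatorname{tr}Y_e^2=-2\operatorname{tr}X_eY_e$, so that term is zero.

Solving (4.3), we find that modulo $\mathbb Q\hbar$ the vectors $(x_e,y_e)$ for $e_0,e_1,e_2,e_*$ are
$$n_0(\alpha_1,-\alpha_2),\quad n_1(\alpha_0-\alpha_2,\alpha_2),\quad n_2(-\alpha_1,\alpha_1-\alpha_0),\quad n_*(\alpha_2-\alpha_0,\alpha_0-\alpha_1).\tag{6.3}$$
The last of these is exact. The numbers $N_1=[\operatorname{tr}Q]$ and $N_2=[\operatorname{tr}P]$ are integers, so Corollary 4.3 gives
$$\begin{aligned}
N_1&=n_0a_1+n_1(a_0-a_2)-n_2a_1+n_*(a_2-a_0),\\
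N_2&=-n_0a_2+n_1a_2+n_2(a_1-a_0)+n_*(a_0-a_1),\\
\pi[S]&=n_1a_2+n_2a_1+n_*(a_0-\tfrac13).
\end{aligned}$$
By (3.1) and (4.1), $2d_0=a_2N_1-a_1N_2-\pi[S]$. Substitution yields (6.1) for $j=0$, and the other cases follow by rotation. Multiplying by $a_j$ and summing gives (6.2). ∎

**Lemma 6.2.** *Suppose that $a_0,a_1,a_2\ge0$. Then every algebraic solution satisfies one of the following.*

*a) We have $\alpha=(\frac13,\frac13,\frac13)$, and the point $(Q-\frac t3,P-\frac t3)\in\mathcal C_n$ is constant.*

*b) After a rotation, $a=(1,0,0)$ and the point $(Q,P)\in\mathcal C_n$ is constant.*

*Proof.* The left-hand side of (6.2) is non-negative, so each term on the right vanishes.

Suppose that $n_*>0$. Then $\sigma=0$, so all $a_i=\frac13$, all $n_i=0$ and all $d_j=0$. Hence $N_1=N_2=0$, and the exact formula in (6.3) gives $\alpha_0=\alpha_1=\alpha_2$.

Suppose that $n_*=0$. After a rotation we have $n_0>0$, so $a_1a_2=0$. If $a_1=0$, then $d_1=-(n_2a_0+n_0a_2)\geq0$ forces $a_2=0$. Similarly, $a_2=0$ forces $a_1=0$. Thus $a=(1,0,0)$, and (6.1) reads $(d_0,d_1,d_2)=(0,-n_2,-n_1)$. It follows that $n=n_0$ and all $d_j=0$.

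In both cases there are no poles and there is a single cluster $e$. Since $t\varepsilon^{1/2}=1$, Proposition 4.2 shows that the traces of words in $(Q,P)-te$ are bounded polynomials. They are therefore constant. ∎

### 6.2. Cores and rectangles.

We next determine the constant points which occur in Lemma 6.2.

**Lemma 6.3.** *The solutions of type (a) are in bijection with the 3-cores of size $n$.*

*Proof.* Let $\omega=e^{2\pi\sqrt{-1}/3}$. Write $f_i-\frac t3=k(\omega^iX+\omega^{-i}Y)$, with the constant $k\ne0$ chosen so that $[Y,X]=[P,Q]$. Equations (3.2) become
$$X'=(\omega-\omega^2)\big(\tfrac t3X-kY^2\big),\qquad Y'=(\omega-\omega^2)\big(-\tfrac t3Y+kX^2\big).$$
Suppose that this vector field vanishes at a point $(X,Y)\in\mathcal C_n$ for all $t$. The coefficient of $t$ generates the torus action, so the point is some $z_\lambda$. At $z_\lambda$, the fields $X^2\partial_Y$ and $Y^2\partial_X$ are tangent vectors of opposite weights $\pm3$. Hence $z_\lambda$ is a constant solution if and only if both vanish.

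If $\lambda$ is a 3-core, they vanish by Proposition 2.1(c). Conversely, suppose that $X^2\partial_Y$ vanishes at $z_\lambda$. Applying it to the function $\tau$ of Proposition 2.1(a) gives $\partial s_\lambda/\partial p_3=0$. By the Murnaghan–Nakayama rule, $\lambda$ has no rim-hook of length three. ∎

**Lemma 6.4.** *A point of $\mathcal C_n$ is a constant solution of (IV) if and only if it is $z_\lambda$ for a rectangle $\lambda$ with $r$ rows and $s$ columns, and $\alpha_2=-\alpha_1=(s-r)\hbar$.*

*Proof.* As before, the coefficient of $t$ forces the point to be some $z_\lambda$. The rest of the vector field is the sum of
$$\eta^+=(Q^2,\ \alpha_2-\{Q,P\}),\qquad\eta^-=(\alpha_1+\{Q,P\},\ -P^2).$$
These have opposite weights $\pm1$, so $z_\lambda$ is a solution if and only if both vanish there.

Let $M=P-\hbar\sum p_kQ^{k-1}$, so that $\tau=\det M$. We have
$$\eta^+M=-\{Q,M\}+\alpha_2-\hbar\sum(k+1)p_kQ^k .$$
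Writing $\partial_k=\partial/\partial p_k$, it follows that
$$\eta^+\tau=-2(\operatorname{tr}Q)\tau+\Big(\sum_{k\ge1}(k+1)p_k\partial_{k+1}-\frac{\alpha_2}{\hbar}\partial_1\Big)\tau .$$
The sum equals $[\partial_1,\mathcal W]$, where $\mathcal W=\frac12\sum_{i,j}\big((i+j)p_ip_j\partial_{i+j}+ijp_{i+j}\partial_i\partial_j\big)$ is the cut-and-join operator. Recall that $\mathcal Ws_\lambda=c(\lambda)s_\lambda$ [Go] and that $\partial_1s_\lambda=\sum s_{\lambda-\square}$, summed over the removable cells. Since $\operatorname{tr}Q=0$ at $z_\lambda$, the vanishing of $\eta^+$ implies
$$\sum_{\square\text{ removable}}\big(c(\square)-\alpha_2/\hbar\big)s_{\lambda-\square}=0 .$$
Distinct removable cells have distinct contents. Hence there is only one, $\lambda$ is a rectangle, and $\alpha_2=(s-r)\hbar$. For a rectangle, Proposition 2.1(b) gives $2\operatorname{tr}QP=n(s-r)\hbar$. The equation $\eta^-\operatorname{tr}Q=0$ then yields $\alpha_1=-(s-r)\hbar$.

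Conversely, a rectangle has exactly one hook of length one. The tangent spaces of weights $\pm1$ are therefore lines, spanned by the scalar translations of $P$ and of $Q$. So $\eta^+$ is a multiple of the first translation and $\eta^-$ of the second. For the stated parameters we have $\eta^+\operatorname{tr}P=\eta^-\operatorname{tr}Q=0$, so both multiples are zero. ∎

### 6.3. The classification.

We can now assemble these results.

**Theorem 6.5.** *If $\alpha\in\Omega_*$, the algebraic solutions of (IV) are in bijection with the 3-cores of size $n$. If $\alpha\in\Omega_{s-r}$ for positive integers $r,s$ with $rs=n$, there is exactly one. Otherwise there are none. Every algebraic solution is obtained from one in Lemma 6.3 or 6.4 by rotations and the transformations $\mathsf s_i$.*

*Proof.* The $\mathsf s_j$ act on $a=(a_0,a_1,a_2)$ as the simple reflections of the affine Weyl group of type $A_2$. Repeatedly applying some $\mathsf s_j$ with $a_j<0$, we reach the closed alcove $a_0,a_1,a_2\ge0$ in finitely many steps. By Lemma 3.1, each step is a bijection on algebraic solutions.

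We claim that, whenever $a_j\neq0$, the map $\mathsf s_j$ preserves membership in $\Omega_*$ and in each $\Omega_m$. It acts by
$$(\alpha_j,\alpha_{j+1},\alpha_{j+2})\mapsto(-\alpha_j,\,1-\alpha_{j+2},\,1-\alpha_{j+1}),$$
so the claim is clear for $\Omega_*$.

For $\Omega_m$, note that among three integers with sum 1, exactly one is separated from the other two by $\frac12$. Call its index $i$. Then $\alpha\in\Omega_m$ means that $\alpha=a+b\hbar$ with $a\in\mathbb Z^3$ and $(b_i,b_{i+1},b_{i+2})=(0,-m,m)$. The map $\mathsf s_j$ transposes two positions and negates $b$. Since $a_j\ne0$, it also moves each entry of $a$ to the other side of $\frac12$. The distinguished index thus follows the zero entry of $b$, and the cyclic order $(0,-m,m)$ is preserved. This proves the claim.

We may therefore assume that $a$ lies in the closed alcove. In that case $\alpha\in\Omega_*$ if and only if $\alpha=(\frac13,\frac13,\frac13)$, and $\alpha\in\Omega_m$ if and only if $\alpha$ is a rotation of $(1,-m\hbar,m\hbar)$. A rectangle is determined by $rs$ and $s-r$, so the theorem follows from Lemmas 6.2, 6.3 and 6.4. ∎
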